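# Piecewise symmetric tensors: a proof from one basis and its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotter and Preiß proved that the space of $k$-tensors is the orthogonal direct sum of the $m$-piecewise symmetric and the $(k-m)$-piecewise alternating tensors. We give a simpler proof. We take one basis that is adapted to the fixed space of every adjacent transposition. Its dual basis is then automatically adapted to the $(-1)$-eigenspaces, and the theorem follows for all $m$ at once. The proof needs no antisymmetrization and no separate orthogonality argument.

## 1. The theorem

Let $\mathbb K\in\{\mathbb Q,\mathbb R,\mathbb C\}$, let $d,k\ge 1$, and give $T=(\mathbb K^d)^{\otimes k}$ its standard inner product. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $k$ into $\ell=\ell(\alpha)$ positive parts, define subspaces of $T$ by

$$
\operatorname{Sym}^\alpha=\bigotimes_{j=1}^{\ell}\operatorname{Sym}^{\alpha_j}(\mathbb K^d),
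\qquad
\operatorname{Alt}^\alpha=\bigotimes_{j=1}^{\ell}\operatorname{Alt}^{\alpha_j}(\mathbb K^d).
$$

The spaces of $m$-piecewise symmetric and $m$-piecewise alternating tensors are

$$
\mathrm{PwS}_m=\sum_{\ell(\alpha)\le m}\operatorname{Sym}^\alpha,
\qquad
\mathrm{PwA}_m=\sum_{\ell(\alpha)\le m}\operatorname{Alt}^\alpha .
$$

An empty sum of subspaces is $0$, and an empty intersection is $T$.

**Theorem** (Lotter–Preiß [LP, Theorem 1.1]). *For all $d,k$ and $0\le m\le k$, there is an orthogonal decomposition*

$$
T=\mathrm{PwS}_m\oplus \mathrm{PwA}_{k-m}.
$$

This theorem determines the linear relations among signature tensors of piecewise linear paths with $m$ segments [LP, Section 4].

### Previous work

The only proof I know of is the one in [LP, Lemmas 2.2 and 2.3]. It is elementary and has four steps.

1. Prove that the two spaces are orthogonal, using the common refinement of two compositions.
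2. Symmetrize words over their weakly increasing runs, and show that the result is lexicographically triangular.
3. Antisymmetrize words over their strictly decreasing runs, and show that the result is triangular in the opposite order.
4. For each $m$, splice parts of the two families into a map $\rho_m$ and show that it is invertible. Since the two orders are opposite, step 1 is used to show that the two parts are independent of each other.

Coble and Barg [CB] proved an analogous duality for the group algebra of a finite Coxeter group over $\mathbb F_2$. They use an orthogonality lemma, a triangular basis, and the Dehn–Sommerville equations.

### What is new

We keep step 2 and remove steps 1, 3 and 4. In their place we count the orbits of one transposition and pass to the dual basis. The only property of alternating tensors that we need, beyond their definition, is the familiar one for matrices: the two eigenspaces of a transposition are orthogonal complements.

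The contribution is this shorter deduction. The basis itself is not new. Up to scalars it is the basis of step 2, and the lemma below is a special case of [LP, Lemma 2.8], which is derived there after the main theorem and with an appeal to it. Group-algebra versions of the basis appear in [DDJO, Section 3] and [HT]. The idea of adapting one basis to several subspaces and then dualizing comes from the theory of Koszul algebras, in particular Backelin's distributivity criterion [B; PP, Chapters 1 and 2]. The proof below uses no result from any of these sources.

## 2. The proof

For $i\in[k-1]=\{1,\dots,k-1\}$, let $s_i$ swap the tensor positions $i$ and $i+1$, and put

$$
S_i=\ker(s_i-1),\qquad A_i=\ker(s_i+1).
$$

Since $s_i$ is a self-adjoint involution, $A_i=S_i^\perp$.

A composition $\alpha$ cuts the positions into consecutive blocks. It corresponds bijectively to the set $I\subseteq[k-1]$ of those $i$ for which $i$ and $i+1$ lie in the same block, and $|I|=k-\ell(\alpha)$. The $s_i$ with $i\in I$ generate all permutations within the blocks. So the definitions read

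$$
\mathrm{PwS}_m=\sum_{|I|\ge k-m}\ \bigcap_{i\in I}S_i,
\qquad
\mathrm{PwA}_{k-m}=\sum_{|J|\ge m}\ \bigcap_{j\in J}A_j. \tag{1}
$$

For a word $w\in\{1,\dots,d\}^k$, write $e_w=e_{w_1}\otimes\dots\otimes e_{w_k}$, and let $D(w)=\{i\in[k-1]: w_i>w_{i+1}\}$ be its set of descents. Cut $w$ at its descents into weakly increasing pieces. Let $b_w$ be the sum of $e_v$ over all distinct words $v$ obtained by rearranging the letters within each piece.

**Lemma.** *The $b_w$ form a basis of $T$, and $S_i=\operatorname{span}\{b_w: i\notin D(w)\}$ for every $i$.*

*Proof.* A weakly increasing piece is lexicographically first among its rearrangements. Hence $b_w$ is $e_w$ plus lexicographically later terms, so the $b_w$ form a basis.

If $i\notin D(w)$, then positions $i$ and $i+1$ lie in one piece, so $b_w\in S_i$. These independent vectors span $S_i$, because $\dim S_i$ is the number of orbits of $s_i$ on words, and each orbit contains exactly one word with $w_i\le w_{i+1}$. ∎

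*Proof of the theorem.* Let $(a_w)$ be the dual basis, defined by $\langle b_v,a_w\rangle=\delta_{vw}$. By the lemma and $A_i=S_i^\perp$,

$$
S_i=\operatorname{span}\{b_w:i\notin D(w)\},
\qquad
A_i=\operatorname{span}\{a_w:i\in D(w)\}. \tag{2}
$$

For subspaces spanned by subsets of one basis, intersections and sums correspond to intersections and unions of those subsets. By (1) and (2), $\mathrm{PwS}_m$ is therefore spanned by the $b_w$ for which at least $k-m$ of the $k-1$ indices are not descents. Likewise, $\mathrm{PwA}_{k-m}$ is spanned by the $a_w$ for which at least $m$ indices are descents. That is,

$$
\mathrm{PwS}_m=\operatorname{span}\{b_w:|D(w)|<m\},
\qquad
\mathrm{PwA}_{k-m}=\operatorname{span}\{a_w:|D(w)|\ge m\}. \tag{3}
$$

Complementary parts of dual bases span orthogonal complements. ∎

## 3. What else the proof gives

Nothing in this section is needed for the theorem.

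**Bases and dimensions.** Formula (3) gives bases of both spaces that are compatible with the inclusions as $m$ varies. It also shows that $\dim\mathrm{PwS}_m$ is the number of words with fewer than $m$ descents, as in [LP, Corollary 2.5].

The matrix of the $b_w$ is unitriangular with entries $0$ and $1$, so the $a_w$ also have integer coordinates. In particular, over $\mathbb C$ the decomposition is orthogonal for both the Hermitian and the bilinear standard form.

The $a_w$ are in general not the alternating vectors used in [LP]. For $w=3412$, the vector used there is proportional to $e_{3412}-e_{3142}$. Unlike $a_{3412}$, it is not orthogonal to

$$
b_{1324}=e_{1324}+e_{1342}+e_{3124}+e_{3142}.
$$

**Arbitrary families of compositions.** Bounding the number of blocks plays no special role in the argument.

**Corollary.** *Let $\mathcal F$ be any family of subsets of $[k-1]$. Let $\mathcal F^*$ consist of the subsets of $[k-1]$ that meet every member of $\mathcal F$. Then there is an orthogonal decomposition*

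$$
T=\Big(\sum_{I\in\mathcal F}\ \bigcap_{i\in I}S_i\Big)\ \oplus\ \Big(\sum_{J\in\mathcal F^*}\ \bigcap_{j\in J}A_j\Big).
$$

*Proof.* By (2), the first summand is spanned by the $b_w$ for which $D(w)$ is disjoint from some $I\in\mathcal F$, that is, $D(w)\notin\mathcal F^*$. The second is spanned by the $a_w$ for which $D(w)$ contains some $J\in\mathcal F^*$, that is, $D(w)\in\mathcal F^*$. These are complementary parts of dual bases. ∎

**Arbitrary fields.** Over any field, use the standard bilinear form. Require an alternating tensor to have coordinates that change sign under transpositions and vanish on words with a repeated letter. Define $A_i$ as the span of the vectors $e_w-s_ie_w$, which is the space of tensors alternating in positions $i$ and $i+1$.

Then $A_i=S_i^\perp$ and (1) still hold, and Section 2 proves (3) without change. Thus $\mathrm{PwS}_m$ and $\mathrm{PwA}_{k-m}$ are each other's annihilators, which recovers [LP, Remark 2.4]. Positivity of the inner product is used only to conclude that their sum is direct.
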